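\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\RP}{\mathbb{R}\mathrm{P}^1}
\def\idid{{\mathrm{id}}}
\def\aff{{\mathrm{Aff}}}
\def\homeo{{\mathrm{Homeo}}}
\def\psl{{\mathrm{PSL}}}
\def\SO{{\mathrm{SO}}}
\def\fix{{\mathrm{Fix}}}
\renewcommand{\setminus}{\smallsetminus}

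\title[Circle actions with at most $N$ fixed points: an elementary proof]{An elementary proof that non-locally discrete circle actions with at most $N$ fixed points are projective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatti, Carnevale, and Triestino proved that a non-elementary, non-locally discrete group of circle homeomorphisms with at most $N$ fixed points is conjugate to a dense subgroup of a finite cover of $\mathrm{PSL}(2,\mathbb{R})$. Their argument ends with the Giblin--Markovic classification of closed transitive groups. We give a short proof which builds the projective coordinate directly. It needs only H\"older's theorem and the classical reduction to proximal actions.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup $G\le\homeo_+(\T)$ is said to \emph{have at most $N$ fixed points} if the identity is its only element fixing more than $N$ points. The model is the group $\psl^{(k)}(2,\RR)$ of all lifts of M\"obius transformations to the $k$-fold cover of $\RP$, which has at most $2k$ fixed points. One would like to know when a bound on fixed points forces a group to come from this model.

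The bound alone is not enough, as shown by the examples of Kova\v{c}evi\'c \cite{Ko} and their recent generalization by Carnevale \cite{Car}. Bonatti, Carnevale, and Triestino \cite{BCT} found that it becomes enough once the group has elements close to the identity. To state their result, call $G$ \emph{non-elementary} if it has no invariant Borel probability measure. Such a group has a unique minimal invariant set $\Lambda$, which is the circle or a Cantor set (see Ghys \cite[Proposition 5.6]{Ghys}).

\begin{definition}
A non-elementary subgroup $G\le\homeo_+(\T)$ is \emph{non-locally discrete} if there are an open interval $I$ meeting $\Lambda$ and elements $g_n\in G$, with $g_n|_I\ne\idid|_I$, which converge to the identity uniformly on $I$.
\end{definition}

\begin{theoremA}[{\cite[Theorem C]{BCT}}]\label{t.main}
If $G\le\homeo_+(\T)$ is non-elementary, non-locally discrete, and has at most $N$ fixed points, then $G$ is conjugate to a dense subgroup of $\psl^{(k)}(2,\RR)$ for some $k\ge1$.
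\end{theoremA}

\begin{remark}
By density, some non-trivial element of $G$ has $2k$ fixed points. Hence $2k\le N$, and $k=1$ when $N=2$.
\end{remark}

The proof in \cite{BCT} constructs fixed-point-free elements near the identity, multiplies them to get an element of $\overline G$ with irrational rotation number, and shows that this element is conjugate to a rotation. It then applies the classification of Giblin and Markovic \cite{GM}, which in turn relies on the theory of convergence groups. The proof below uses none of these steps, and no Lie theory either. Its only inputs are the two classical theorems recalled in Section~\ref{s.prelim}.

Here is an outline of Section~\ref{s.proof}. We may assume that $G$ is proximal, and we study its closure $H$. Counting crossings of graphs shows that an element which almost fixes $3N+1$ given points is close to the identity, so $H$ is locally compact (\S\ref{ss.compact}). It follows that the stabilizer of a point has a non-trivial identity component. This component is solvable, because the number of sign changes drops at each step of its derived series. The last non-trivial term of the series is a group of translations, and it provides the projective coordinate (\S\ref{ss.stab}). A computation in this coordinate gives $H=\psl(2,\RR)$ (\S\ref{ss.end}).

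Several ingredients come from earlier work. From \cite{BCT} we keep the passage to the closure and to the proximal quotient, the argument for minimality, and two ways of creating fixed points: conjugating into disjoint intervals, and comparing with an element close to the identity. The order by germs and the use of a largest generator are taken from Akhmedov \cite{Akh}, who follows Farb and Franks \cite{FF}. He proved that groups of $C^{1+\epsilon}$ diffeomorphisms of the interval with at most $N$ fixed points are solvable; in Lemma~\ref{l.solvable}, connectedness takes the place of regularity. Following the powers of a small element until they leave a compact set is a standard device in the theory of locally compact groups \cite{MZ}. The final computation is modelled on the classical treatment of triply transitive groups (see Tits \cite{Tits}).

\section{Preliminaries}\label{s.prelim}

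\subsection{Lifts and crossings}
We write $\T=\RR/\ZZ$ and give $\homeo_+(\T)$ the $C^0$ topology. For a subgroup $G$, let $\widetilde G\le\homeo_+(\RR)$ be the group of all lifts of its elements, with the uniform distance. For a lift $f$, put $|f|=\max_x|f(x)-x|$. Then $|f^{-1}|=|f|$, and the distance between $f$ and $g$ is $|fg^{-1}|$.

By monotonicity, if lifts $g_n$ converge pointwise to the identity on an open interval, then both $g_n$ and $g_n^{-1}$ converge to the identity locally uniformly on that interval. If the interval is $\RR$, then $|g_n|\to0$.

When $G$ has at most $N$ fixed points, looking at $g^{-1}f$ gives the following bound:
\begin{equation}\label{eq.cross}
\text{for distinct $f,g\in\widetilde G$, the function $f-g$ has at most $N$ zeros in any interval $[x,x+1)$.}
\end{equation}

\subsection{Two classical theorems}
We call $G$ \emph{proximal} if every closed arc other than $\T$ can be sent into any non-empty open arc by an element of $G$. Proximal groups act minimally. The next result goes back to Antonov; for proofs see Ghys \cite[\S5.2]{Ghys} or Malyutin \cite[Theorem 1]{Mal}.

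\begin{theorem}\label{t.antonov}
If $G\le\homeo_+(\T)$ is non-elementary and acts minimally, then $G$ commutes with some $\gamma\in\homeo_+(\T)$ of finite order such that the action induced on the circle $\T/\langle\gamma\rangle$ is proximal.
\end{theorem}

A group is \emph{bi-ordered} if it carries a total order invariant under left and right multiplication. For the following, see Navas \cite[\S2.2.4]{Navas}.

\begin{theorem}[H\"older]\label{t.holder}
An Archimedean bi-ordered group admits an increasing embedding into $(\RR,+)$. This applies to any subgroup of $\homeo_+(\RR)$ acting freely, ordered by the image of $0$.
\end{theorem}

In particular, a subgroup $A\le\homeo_+(\RR)$ acting freely and transitively is conjugate to the group of all translations. Indeed, if $\tau$ is the embedding, then the equivariant map $a(0)\mapsto\tau(a)$ is increasing and has dense image, so it is a homeomorphism of $\RR$. We need one more well-known consequence (compare \cite{Akh}).

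\begin{lemma}\label{l.order}
Let $(\Gamma,\prec)$ be a non-trivial bi-ordered group, generated by a finite symmetric set with largest element $g$. Then $f\prec g$ for every $f\in[\Gamma,\Gamma]$.
\end{lemma}

\begin{proof}
The convex subgroups of $\Gamma$ form a chain, and only $\Gamma$ itself contains $g$. So the union $\Gamma_0$ of the proper ones is a normal convex subgroup not containing $g$. The quotient $\Gamma/\Gamma_0$ has no proper non-trivial convex subgroup, hence is Archimedean, hence abelian. Thus $f\in\Gamma_0$, and $f\prec g$ by convexity.
\end{proof}

\section{Non-locally discrete groups with at most $N$ fixed points}\label{s.proof}

Until the proof of Theorem~\ref{t.main}, we work under the following assumption:
\begin{equation}\label{eq.standing}
\parbox{0.85\textwidth}{$G$ is proximal and has at most $N\ge1$ fixed points, and some sequence in $\widetilde G\setminus\{\idid\}$ converges to the identity on a non-empty open interval.}
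\end{equation}
We let $H$ be the closure of $G$ in $\homeo_+(\T)$, and we set $M=3N+1$.

\subsection{Local compactness}\label{ss.compact}

\begin{lemma}\label{l.interval}
If $g_n\in\widetilde G$ converge to the identity on a non-empty open interval $I$, then $|g_n|\to0$. In particular, $\widetilde G$ has non-trivial elements arbitrarily close to the identity.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence, and to inverses if necessary, there are $a<b$ with $g_n(a)\ge b$ for all $n$. Then $[a,b]$ lies in a component $E$ of $\RR\setminus(I+\ZZ)$, which is a compact interval of length less than $1$. By proximality, choose $h_0,\dots,h_{N+1}\in\widetilde G$ such that the $h_i(E)$ are disjoint subintervals of $(0,1)$, listed from left to right. Put
\[
f_n=f_{0,n}f_{1,n}\cdots f_{N+1,n},\qquad\text{where }f_{i,n}=h_i\,g_n^{(-1)^i}h_i^{-1}.
\]
Near $h_i(E)$, all factors other than $f_{i,n}$ tend uniformly to the identity.

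Fix $c\in(a,b)$, and let $i$ be even and $n$ large. The factors to the right of $f_{i,n}$ keep $h_i(c)$ above $h_i(a)$. Then $f_{i,n}$ takes it to $h_i(b)$ or beyond, and the remaining factors keep it above $h_i(c)$. So $f_n(h_i(c))>h_i(c)$. For odd $i$, the inequality $g_n^{-1}(b)\le a$ gives $f_n(h_i(c))<h_i(c)$ in the same way. Thus $f_n-\idid$ alternates in sign at $N+2$ points of $(0,1)$, contradicting \eqref{eq.cross}.
\end{proof}

\begin{lemma}\label{l.points}
Let $x_1<\dots<x_M<x_1+1$ and $g_n\in\widetilde H$. Assume that for each $i$ there are points $x_{i,n}\to x_i$ with $g_n(x_{i,n})\to x_i$. Then $|g_n|\to0$.
\end{lemma}

\begin{proof}
By approximation we may take $g_n\in\widetilde G$. Suppose that $|g_n|$ stays away from $0$ along a subsequence, and set $x_{M+1}=x_1+1$. By Lemma~\ref{l.interval}, no further subsequence converges to the identity on an interval $(x_i,x_{i+1})$. After $M$ extractions we therefore have points $y_i\in(x_i,x_{i+1})$ with $g_n(y_i)-y_i\to d_i\ne0$.

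Choose $u\in\widetilde G\setminus\{\idid\}$ with $|u|<\min_i|d_i|$. It moves at least $M-N=2N+1$ of the $x_i$, and $u^{-1}$ moves them in the opposite directions. Replacing $u$ by $u^{-1}$ if needed, we get $N+1$ indices $i$ for which $u(x_i)-x_i$ has the sign of $d_i$. For these indices and large $n$, the function $g_n-u$ has the sign of $-d_i$ at $x_{i,n}$ and the sign of $d_i$ at $y_i$. So it vanishes in each of $N+1$ disjoint intervals $(x_{i,n},y_i)$, contradicting \eqref{eq.cross}.
\end{proof}

\begin{lemma}\label{l.compact}
The group $H$ has at most $3N$ fixed points. Moreover, for $r=\frac1{3M}$, the ball $B=\{g\in\widetilde H:|g|\le r\}$ is compact.
\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{l.points} for constant sequences. For the second, take $g_n\in B$ and extract so that $g_n(i/M)\to x_i$ for $i=1,\dots,M$. The choice of $r$ ensures that $x_1<\dots<x_M<x_1+1$. Since $g_mg_n^{-1}$ sends $g_n(i/M)$ to $g_m(i/M)$, Lemma~\ref{l.points} gives $|g_mg_n^{-1}|\to0$ as $m,n\to\infty$. So $(g_n)$ converges uniformly. As $B=B^{-1}$, a subsequence of $(g_n^{-1})$ converges uniformly too. The two limits are inverse to each other, so they are homeomorphisms and belong to $B$.
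\end{proof}

\subsection{The stabilizer of a point}\label{ss.stab}
Let $p\in\T$ be the class of $0$, and let $P$ be its stabilizer in $H$.

\begin{lemma}\label{l.continuum}
The group $P$ contains a compact connected set $C\ne\{\idid\}$ with $\idid\in C$.
\end{lemma}

\begin{proof}
For $n\ge3$ let $J_n=[\frac1n,1-\frac1n]$, and use proximality to find $h_n\in\widetilde G$ with $h_n(J_n)\subset(-\frac1n,\frac1n)$. Then also $h_n^{-1}(J_n)\subset(1-\frac1n,1+\frac1n)$. By Lemma~\ref{l.interval}, there is $g_n\in\widetilde G\setminus\{\idid\}$ with $|g_n|<\frac1n$ and $|h_n^{-1}g_nh_n|<\frac1n$. Some component of $\RR\setminus\fix(g_n)$ has length at least $1/N$, so $\sup_{j\ge0}|g_n^j|\ge1/N>r$. Hence the sequence of pairs
\[
(g_n^j,\;h_n^{-1}g_n^jh_n),\qquad j=0,1,2,\dots,
\]
leaves $B\times B$. Let $C_n$ be the set of terms before the first exit. It is a chain starting at $(\idid,\idid)$, with steps shorter than $\frac1n$ in each coordinate. Since $B\times B$ is compact, a subsequence of $(C_n)$ has a Hausdorff limit $C_\infty$. This set is connected because the steps tend to $0$. It contains $(\idid,\idid)$, and also a pair $(u,v)$ with $\max(|u|,|v|)=r$.

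Any $(u,v)\in C_\infty$ is a limit of pairs $(u_n,v_n)\in B\times B$ satisfying
\[
u_nh_n(\tfrac12)=h_nv_n(\tfrac12)\qquad\text{and}\qquad v_nh_n^{-1}(\tfrac12)=h_n^{-1}u_n(\tfrac12).
\]
For large $n$ the points $u_n(\frac12)$ and $v_n(\frac12)$ lie in $J_n$, so in the limit $u(0)=0$ and $v(1)=1$. Therefore both projections of $C_\infty$ descend to subsets of $P$, and one of them can be taken as $C$.
\end{proof}

\begin{lemma}\label{l.transitive}
The group $H$ is transitive, and $p$ is the only global fixed point of $P$.
\end{lemma}

\begin{proof}
Take $x\in\T$ moved by some element of $C$. The connected set $C(x)$ has non-empty interior, so by minimality finitely many of its $G$-translates cover $\T$. Thus $K(x)=\T$ for some compact set $K\subset H$. In particular $H$ is transitive. After a right translation of $K$ we have $K(p)=\T$, that is, $H=KP$. If $P$ fixed a point $q\ne p$, the $H$-orbit of the pair $(p,q)$ would equal its $K$-orbit. It would then be compact and disjoint from the diagonal, contradicting proximality.
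\end{proof}

\begin{lemma}\label{l.solvable}
Every connected subgroup of $P$ is solvable.
\end{lemma}

\begin{proof}
View $P$ as acting on $(0,1)$. By Lemma~\ref{l.compact}, two distinct elements agree at finitely many points only. So we get a bi-order on $P$ by setting $f\prec g$ when $f(x)<g(x)$ for all small $x>0$. For a non-trivial subgroup $A\le P$, let $\sigma(A)$ be the largest $s$ for which there are $f\in A$ and $0<x_1<\dots<x_s<1$ such that the numbers $f(x_i)-x_i$ are non-zero and alternate in sign. Lemma~\ref{l.compact} gives $1\le\sigma(A)\le3N$. The commutator subgroup $A'$ of a connected group $A$ is connected. Hence it suffices to prove that $\sigma(A')<\sigma(A)$ whenever $A$ is connected and $A'$ is non-trivial.

Let $f\in A'$ and $x_1<\dots<x_s$ realize $s=\sigma(A')$. Inverting $f$ if needed, assume $f(x_1)>x_1$. Choose a symmetric neighborhood $W$ of the identity in $A$ such that $f(x_i)-g(x_i)$ has the sign of $f(x_i)-x_i$, for all $g\in W$ and all $i$. As $A$ is connected, $W$ generates it. So $f$ lies in the commutator subgroup of $\langle S\rangle$ for some finite symmetric set $S\subset W$. Let $g$ be the largest element of $S$. By Lemma~\ref{l.order}, $f(x_0)<g(x_0)$ for some $x_0\in(0,x_1)$. Then $g^{-1}f-\idid$ alternates in sign at $x_0,x_1,\dots,x_s$, and $\sigma(A)\ge s+1$.
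\end{proof}

\begin{lemma}\label{l.affine}
There is an identification of $\T$ with $\RP=\RR\cup\{\infty\}$, with $p=\infty$, under which $P$ is a subgroup of $\aff_+(\RR)$ containing all translations.
\end{lemma}

\begin{proof}
The identity component of $P$ is non-trivial and solvable, by Lemmas~\ref{l.continuum} and~\ref{l.solvable}. The last non-trivial term $A$ of its derived series is connected, abelian, and normal in $P$.

An element of $P$ preserving a finite set fixes it pointwise, since it preserves the order on $\T\setminus\{p\}$. For non-trivial $a\in A$, the finite set $\fix(a)$ is preserved by the abelian group $A$, so it equals $\fix(A)$. By normality $P$ preserves $\fix(A)$, and then Lemma~\ref{l.transitive} gives $\fix(A)=\{p\}$. Thus $A$ acts freely on the line $\T\setminus\{p\}$. Its orbits there are non-degenerate intervals, hence open by homogeneity, so there is only one. By H\"older's theorem, $A$ is the group of all translations in a suitable coordinate.

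Each $g\in P$ normalizes $A$, so $g(x+t)-g(x)$ depends on $t$ only. This function of $t$ is additive and increasing, hence linear, and $g$ is affine.
\end{proof}

\subsection{The projective structure}\label{ss.end}

\begin{proposition}\label{p.psl}
In the coordinate of Lemma~\ref{l.affine}, we have $H=\psl(2,\RR)$.
\end{proposition}

\begin{proof}
The elements of $H$ fixing $0$ and $\infty$ form a group $D$ of homotheties $x\mapsto\lambda x$ with $\lambda>0$. Composing $g\in H\setminus P$ with translations on both sides gives an element of $H$,
\[
\hat g(x)=g\bigl(x+g^{-1}(\infty)\bigr)-g(\infty),
\]
which exchanges $0$ and $\infty$.

We first show that $D$ contains all positive homotheties. By transitivity, $H$ contains a conjugate $(g_t)$ of the translation flow such that $g_t$ fixes only $0$ when $t\ne0$. Put $w=\hat g_1$. Then $(w^{-1}\hat g_t)_{t>0}$ is a continuous path in $D$. If it were constant, then, with $b_t=g_t^{-1}(\infty)$, we would have for small $t>0$
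\[
g_t(1)-g_t(0)=w(1-b_t)-w(-b_t).
\]
As $t\to0$, the left side tends to $1$. The right side tends to $0$, because $b_t\to\infty$ and $w(\infty)=0$. So the path is not constant, and the group of ratios of $D$ contains an interval. It is therefore all of $(0,+\infty)$, and $P=\aff_+(\RR)$.

Now $w$ normalizes $D$, so by continuity there is $c\in\RR$ with $w(\lambda x)=\lambda^cw(x)$ for all $\lambda>0$ and all $x$. We have $c<0$ because $w(0)=\infty$, and $c^2=1$ because $w^2\in D$. As $w$ exchanges the two half-lines, there are $\alpha,\beta>0$ such that
\[
w(x)=-\alpha/x\quad\text{for }x>0,\qquad w(x)=-\beta/x\quad\text{for }x<0.
\]
The homothety $w^2$ then has ratio $\beta/\alpha$ on one half-line and $\alpha/\beta$ on the other. So $\alpha=\beta$ and $w\in\psl(2,\RR)$. Finally, every $g\in H\setminus P$ satisfies $\hat g\in wD$, whence $H=P\cup PwP=\psl(2,\RR)$.
\end{proof}

It remains to reduce the general case to \eqref{eq.standing}.

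\begin{proof}[Proof of Theorem~\ref{t.main}]
We may assume $N\ge1$. Let $g_n\in G\setminus\{\idid\}$ converge to the identity on an open interval $I$ meeting $\Lambda$. If $\Lambda$ were a Cantor set, $I$ would contain $N+1$ components of $\T\setminus\Lambda$. For large $n$, the element $g_n$ would preserve each of them and fix their endpoints, which is impossible. So $G$ acts minimally.

Let $\gamma$ be given by Theorem~\ref{t.antonov}, let $k$ be its order, and let $G_0$ be the proximal group induced by $G$ on $\T/\langle\gamma\rangle$. If $g\in G$ induces a non-trivial element with $m\ge1$ fixed points, then $g$ has infinite order and $g^k$ fixes $km$ points. Hence $G_0$ has at most $N$ fixed points. Non-trivial powers of $\gamma$ have no fixed point, so $g_n\notin\langle\gamma\rangle$ for large $n$. The images of these $g_n$ in $G_0$ are thus non-trivial, and converge to the identity on an interval. So $G_0$ satisfies \eqref{eq.standing}.

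By Proposition~\ref{p.psl}, we can identify $\T/\langle\gamma\rangle$ with $\RP$ so that $G_0$ is dense in $\psl(2,\RR)$. This identifies $\T$ with the $k$-fold cover of $\RP$, and $G\langle\gamma\rangle$ with the preimage of $G_0$ in $\psl^{(k)}(2,\RR)$, which is dense. Therefore $\overline G$ is a closed subgroup of finite index in the connected group $\psl^{(k)}(2,\RR)$, and the two coincide.
\end{proof}

\end{document}
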